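\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{defn}[equation]{Definition}
\newtheorem{rmk}[equation]{Remark}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}
\newcommand{\A}{\mathbb A}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\GSp}{\mathrm{GSp}}
\newcommand{\PGSp}{\mathrm{PGSp}}
\newcommand{\PGSO}{\mathrm{PGSO}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\GSpin}{\mathrm{GSpin}}
\newcommand{\Gt}{\mathrm G_2}
\newcommand{\Gal}{\operatorname{Gal}}
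\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\der}{\mathrm{der}}
\newcommand{\std}{\varrho_{\mathrm{std}}}
\newcommand{\one}{\mathbf 1}
\newcommand{\wh}{\widehat}

\begin{document}

\title[Existence of Converse Theorems]{On the existence of Converse Theorems for split reductive groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11F70; Secondary 11F66, 22E55.}
\keywords{Converse theorem, functoriality, acceptability, exceptional groups}

\begin{abstract}
Let $G$ be a split reductive group over a number field. We ask whether a representation of $G(\A)$ whose transfers to all general linear groups are automorphic must agree almost everywhere with an automorphic representation. When the centre of $G$ is connected we give a complete answer: this holds if and only if every simple factor of $G$ has type $A_N$ or $B_2$. If the transfers are also required to have the expected orthogonal or symplectic parity, the list becomes $A_N$ and $B_N$. For every split exceptional group, over every number field, we construct a tempered, locally generic, non-automorphic representation all of whose twisted Langlands $L$-functions are products of Godement--Jacquet $L$-functions. The results are unconditional.
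\end{abstract}

\maketitle

\section{Introduction}

Let $F$ be a number field with ring of ad\`eles $\A$, and let $G$ be a split connected reductive group over $F$ with complex dual group $\wh G$. An irreducible admissible representation $\Pi=\bigotimes_v\Pi_v$ of $G(\A)$ has Satake parameters $c(\Pi)=(c_v)$ at almost all places. We call $\Pi$ \emph{nearly automorphic} if almost all of these are the Satake parameters of one automorphic representation. The converse problem for $G$ is:
\begin{itemize}
\item[(Q)] Can we tell from the twisted $L$-functions of $\Pi$ that it is nearly automorphic?
\end{itemize}

For $G=\GL_N$, the theorem of Cogdell and Piatetski-Shapiro \cite{CPS} says that we can. Call an $L$-function \emph{nice} if it and its dual are entire, are bounded in vertical strips, and satisfy the expected functional equation. If the central character of $\Pi$ is automorphic and its Euler product converges somewhere, then the following suffices:
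\begin{itemize}
\item[(A)] for some Hecke character $\eta$ and finite set $S$ of finite places, $L(s,\Pi\times(\tau\otimes\eta))$ is nice for all cuspidal $\tau$ on $\GL_r$, $r<N$, which are unramified at $S$.
\end{itemize}

For general $G$ there is an $L$-function $L(s,\Pi\times\tau,\varrho)$ for each algebraic representation $\varrho$ of $\wh G$, and the problem has a uniqueness half and an existence half. Uniqueness is the local converse problem. Matringe \cite{Ma} showed that the twisted $\gamma$-factors, for all $\varrho$, determine a generic local parameter if $\wh G$ is \emph{acceptable}, meaning that elementwise conjugate homomorphisms from a finite group are conjugate. Adrian and Stevens \cite{AS} studied how many twists are needed for classical groups and $\Gt$, and completed the proof that no set of twists suffices for $\SO_{2N}$, $N\ge3$. Our subject is the existence half. As in those papers we allow every $\varrho$. In view of (A), the natural hypothesis is then:
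\begin{itemize}
\item[(T)] for every algebraic representation $\varrho:\wh G\to\GL_d(\C)$, the classes $\varrho(c_v)$ are almost everywhere the Satake parameters of an isobaric automorphic representation $\Pi_\varrho$ of $\GL_d(\A)$.
\end{itemize}

Automorphic descent to classical groups \cite{GRS,HS} uses one more piece of analytic information. Let $\omega$ be a Hecke character. If $\tau$ is cuspidal and $\tau\cong\tau^\vee\otimes\omega$, then exactly one of $L^S(s,\tau,\Sym^2\otimes\omega^{-1})$ and $L^S(s,\tau,\wedge^2\otimes\omega^{-1})$ has a pole at $s=1$ \cite{JS,Sh}, and $\tau$ is accordingly called $\omega$-orthogonal or $\omega$-symplectic. An isobaric $\tau\cong\tau^\vee\otimes\omega$ has a given parity if all its cuspidal constituents of the opposite parity have even multiplicity. The second hypothesis is:
\begin{itemize}
\item[(P)] if $\varrho$ preserves a non-degenerate symmetric (respectively alternating) form up to a character $\mu$ of $\wh G$, then $\Pi_\varrho$ is $\Pi_\mu$-orthogonal (respectively $\Pi_\mu$-symplectic).
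\end{itemize}
The Langlands conjectures predict that automorphic representations satisfy both conditions.

\begin{defn}
We say that $G$ \emph{has a Converse Theorem} if every $\Pi$ satisfying \textup{(T)} is nearly automorphic, and that $G$ \emph{has a Converse Theorem with parities} if every $\Pi$ satisfying \textup{(T)} and \textup{(P)} is nearly automorphic.
\end{defn}

Our main result classifies these groups.

\begin{thm}[see Section \ref{sec:class}]\label{thm:main}
Let $F$ be any number field and suppose that the centre of $G$ is connected.
\begin{enumerate}
\item $G$ has a Converse Theorem if and only if each of its simple factors has type $A_N$ or $B_2$.
\item $G$ has a Converse Theorem with parities if and only if each of its simple factors has type $A_N$ or $B_N$.
\end{enumerate}
\end{thm}

By Yu's classification \cite{Yu}, a group with connected centre has acceptable dual exactly when its simple factors have type $A_N$, $B_N$ or $\Gt$. So existence with parities holds for the acceptable groups, with the single exception of $\Gt$.

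\subsection{The classical groups}

The positive parts of Theorem \ref{thm:main} follow quickly from known results on descent and functoriality (see Theorem \ref{thm:pos}); the content of the theorem is that no other case occurs. For (i) this needs no assumption on the centre.

\begin{thm}[see Section \ref{sec:class}]\label{thm:any}
If $G$ has a Converse Theorem, then its simple factors have type $A_N$ or $B_2$ and its centre has an odd number of connected components.
\end{thm}

Thus $\SL_2$, the groups $\Sp_{2N}$, and the groups $\SO_n$ with $n=4$ or $n\ge6$ have no Converse Theorem. The only simple groups which we leave undecided are those of type $A$ with centre of odd order greater than $1$. For the version with parities, we do not classify the groups with disconnected centre.

\subsection{The exceptional groups}

Outside types $A$ and $B$, the counterexamples have the correct local factors at every place, and their $L$-functions are abelian.

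\begin{thm}[see Section \ref{sec:class}]\label{thm:exc}
Suppose that $G$ has a simple factor of exceptional type, or that it has connected centre and a factor of type $C_N$, $N\ge3$, or $D_N$, $N\ge4$. There is a representation $\Pi$, each of whose components is a generic constituent of a unitary principal series, with parameter $\varphi_v$ say, such that:
\begin{enumerate}
\item for every $\varrho$ there are unitary Hecke characters $\xi_1,\dots,\xi_d$ with $\varrho\circ\varphi_v\cong\xi_{1,v}\oplus\dots\oplus\xi_{d,v}$ at all places $v$, and $\Pi$ satisfies \textup{(T)} and \textup{(P)};
\item there are a finite place $v_0$ and a Hecke character $\eta$ such that $L(s,\Pi\times(\tau\otimes\eta),\varrho)$ is nice for all $\varrho$, all $r\ge1$, and all cuspidal $\tau$ on $\GL_r$ unramified at $v_0$;
\item $\Pi$ is not nearly automorphic.
\end{enumerate}
\end{thm}

For $\Gt$ over $\Q$ we can take the $\xi_i$ to be Dirichlet characters of conductor dividing $55$. The standard $L$-function of $\Pi$ is then $\zeta_K(s)/\zeta(s)$, where $K=\Q(\zeta_5,\sqrt{-11})$.

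\subsection{Earlier work and method}

Kazhdan, Larsen and Varshavsky \cite{KLV} proved that classes $c_v$ come from a $\wh G$-valued Galois representation if, for every irreducible $\varrho$, the $\varrho(c_v)$ come from an \emph{irreducible} Galois representation. Our examples are of Galois type, so some of their transfers are necessarily non-cuspidal. The closest earlier work is Chenevier's classification \cite{Ch} of the subgroups of $\SO(7)$ which are conjugate into $\Gt$ elementwise but not globally. Theorem \ref{thm:exc} starts from the smallest of his exceptions, $\Z/4\times\Z/2$. We prove that it behaves like a subgroup in every representation of $\Gt$, and not only in the $7$-dimensional one (Theorem \ref{thm:G2}). Our other examples use the rank one case of the relation between $\mathfrak{so}_{2n+1}$ and $\mathfrak{osp}(1|2n)$ found by Rittenberg and Scheunert \cite{RS}. Galois extensions with cyclic decomposition groups were used in a similar way by Blasius \cite{Bl} and Lapid \cite{Lap}, to produce multiplicities for $\SL_n$.

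We also have to prove that our representations are not automorphic, on groups such as $E_8$ for which no functorial transfer is known. In five groups of small rank we do this with poles of standard $L$-functions. We then pass from a Levi subgroup to $G$ by a generic twist. For homomorphisms this idea is in \cite[Lemma 2.3]{Yu}, and it is used in \cite{AS}. Proposition \ref{prop:levi} is an automorphic version, which depends only on the countability of the cuspidal spectrum.

\section{Satake parameters and representations of the Weil group}

All groups over $F$ are split, connected and reductive. We fix a split maximal torus $T$ in a Borel subgroup of $G$, with Weyl group $W$; Levi subgroups contain $T$. We identify Hecke characters with characters of the Weil group of $F$, and write $\Fr_v$ for a geometric Frobenius and $q_v$ for the order of the residue field.

\subsection{Automorphic families}

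A \emph{family} for $G$ is a collection $c=(c_v)$ of semisimple conjugacy classes in $\wh G$, defined for almost all $v$; families which agree almost everywhere are identified. It is \emph{automorphic}, or \emph{cuspidal}, if it is the family $c(\sigma)$ of a representation $\sigma$ of that kind. By \cite{La}, a family is automorphic if and only if it is the image of a cuspidal family for some Levi subgroup. By \cite{JS}, an automorphic family for $\GL_d$ determines its multiset of cuspidal constituents.

\begin{lem}\label{lem:pull}
Let $r:\wh G\to\wh H$ be a homomorphism whose image contains the derived group $\wh H_\der$.
\begin{enumerate}
\item If $c$ is cuspidal, or automorphic, then so is $r(c)$.
\item If $r$ is injective and $r(c)$ is automorphic, then so is $c$.
\end{enumerate}
\end{lem}

\begin{proof}
The map $r$ is dual to a homomorphism $\iota:H\to G$ with central kernel and normal image. It maps the unipotent radical of each parabolic subgroup of $H$ isomorphically onto that of a parabolic subgroup of $G$. So the forms in a cuspidal representation $\sigma$ pull back to a non-zero space of cusp forms on $H$, on which the connected centre acts by a character. An irreducible summand of this space is, at almost all $v$, an unramified quotient of $\sigma_v\circ\iota$, so its family is $r(c(\sigma))$. Applying this to Levi subgroups completes the proof of (i).

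In (ii), $\iota$ is surjective and its kernel is a central split torus $Z$, dual to $\wh H/r(\wh G)$. Let $r(c)$ come from a cuspidal representation $\sigma$ of a Levi subgroup $M$ of $H$. The character by which $Z(\A)$ acts on $\sigma$ is trivial at almost all places, hence trivial. By Hilbert's Theorem 90, $\sigma$ is a cuspidal representation of the Levi subgroup $M/Z$ of $G$. It gives an automorphic family $c'$ with $r(c')=r(c)$. As $\wh H$ is generated by $r(\wh G)$ and its centre, $c'=c$.
\end{proof}

\subsection{Pseudo-homomorphisms}

\begin{defn}
A \emph{pseudo-homomorphism} from a finite group $\Gamma$ to $\wh G$ is a map $f$ from $\Gamma$ to the set of semisimple classes of $\wh G$ such that
\begin{enumerate}
\item $f(\gamma^k)=f(\gamma)^k$ for all $\gamma\in\Gamma$ and $k\in\Z$;
\item for every algebraic representation $\varrho$ of $\wh G$, the function $\gamma\mapsto\tr\varrho(f(\gamma))$ is the character of a representation $V_\varrho$ of $\Gamma$.
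\end{enumerate}
\end{defn}

Comparing traces of powers shows that $V_\varrho(\gamma)$ is conjugate to $\varrho(f(\gamma))$. Homomorphisms give pseudo-homomorphisms. A pair of pseudo-homomorphisms gives one into the product of their targets, and the composite of a pseudo-homomorphism with a homomorphism of reductive groups is another one.

From now on $\Gamma$ is either $\Z/4\times\Z/2$ or the quaternion group $Q_8$. Its irreducible representations have dimension $1$, except for one $2$-dimensional representation $U$ of $Q_8$, which is monomial and has trivial determinant.

\begin{lem}\label{lem:field}
There is a Galois extension $K/F$ with group $\Gamma$ in which all decomposition groups are cyclic.
\end{lem}

\begin{proof}
Choose primes $p\equiv1\pmod4$ and $\ell\equiv1\pmod{4p}$, both unramified in $F$, and let $E$ be the quartic subfield of $\Q(\zeta_p)$. Then $\ell$ splits completely in $E$ and $p$ splits in $\Q(\sqrt\ell)$. Hence $K_0=E(\sqrt\ell)$ has group $\Z/4\times\Z/2$ over $\Q$, with cyclic decomposition groups.

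The quaternion algebras $(p,p)$, $(\ell,\ell)$ and $(p,\ell)$ over $\Q$ are split. By Witt's criterion, $\Q(\sqrt p,\sqrt\ell)$ lies in an extension of $\Q$ with group $Q_8$, which we take as $K_0$ in the second case. Its decomposition groups have cyclic image in $Q_8/\{\pm1\}$, so they are cyclic.

In both cases every subfield of $K_0$ other than $\Q$ contains a quadratic field ramified at $p$ or $\ell$. So $K_0\cap F=\Q$, and $K=K_0F$ has the required properties.
\end{proof}

We fix any such $K$. For $F=\Q$ and $\Gamma$ abelian, $\Q(\zeta_5,\sqrt{-11})$ is a possible choice, as $11$ splits completely in $\Q(\zeta_5)$ and $5$ splits in $\Q(\sqrt{-11})$. A pseudo-homomorphism $f$ now gives a family $c_f=(f(\Fr_v))$.

Let $\mathfrak t=X_*(\wh T)\otimes\C$ be the Lie algebra of $\wh T$, and put $y^x=\exp(x\log y)\in\wh T$ for $x\in\mathfrak t$ and $y>0$. For a Levi subgroup $L$, write $\Phi_L$ for the set of roots of $\wh L$, and $W_L$ for its Weyl group. Let $\mathfrak z_L\subset\mathfrak t$ be the Lie algebra of the centre of $\wh L$, and $\mathfrak z_L^{\mathrm u}$ its intersection with $X_*(\wh T)\otimes i\R$.

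Let $f$ be a pseudo-homomorphism from $\Gamma$ to $\wh L$, and let $\nu\in\mathfrak z_L^{\mathrm u}$. A representation $\varrho$ of $\wh G$ is the sum of the eigenspaces $\varrho[z]$ of $\nu$, for $z\in i\R$, and these are representations of $\wh L$. We define a representation of the Weil group of $F$ by
\begin{equation}\label{eq:Sigma}
\Sigma_\varrho=\bigoplus_z V_{\varrho[z]}\otimes|\cdot|^z .
\end{equation}

\begin{prop}\label{prop:Pi}
There is a representation $\Pi(f,\nu)$ of $G(\A)$ with family $(f(\Fr_v)q_v^{-\nu})$, whose components are generic constituents of unitary principal series, with parameters $\varphi_v$ satisfying $\varrho\circ\varphi_v\cong\Sigma_\varrho|_{W_{F_v}}$ for all $\varrho$ and $v$. It satisfies \textup{(T)}.
\end{prop}

\begin{proof}
Choose a generator $\delta_v$ of a decomposition group at $v$, and $t_v\in\wh T$ in the $\wh L$-class $f(\delta_v)$. If $w\in W_{F_v}$ has image $\delta_v^k$ in $\Gamma$, put $\varphi_v(w)=t_v^k\,|w|^\nu$. Since $t_v^k\in f(\delta_v^k)$, this is a well-defined bounded homomorphism into $\wh T$, and comparing traces gives $\varrho\circ\varphi_v\cong\Sigma_\varrho|_{W_{F_v}}$.

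Fix a global Whittaker datum, and let $\Pi_v$ be the generic constituent of the unitary principal series attached to $\varphi_v$. It is spherical for almost all $v$, by the Casselman--Shalika formula, so we can set $\Pi(f,\nu)=\bigotimes_v\Pi_v$. The irreducible constituents of $\Sigma_\varrho$ are characters or twists of the monomial representation $U$. These correspond to cuspidal representations, which gives (T).
\end{proof}

\subsection{Reduction to a Levi subgroup}

The next result is what allows us to treat groups of large rank.

\begin{prop}\label{prop:levi}
For each Levi subgroup $L$ there is $\nu\in\mathfrak z_L^{\mathrm u}$ with the following property. If $e_v\in\wh T$ are elements of finite order and $(e_vq_v^{-\nu})$ is automorphic for $G$, then $(e_v)$ is automorphic for $L$.
\end{prop}

\begin{proof}
Let $M$ be a Levi subgroup. Each $\lambda\in\mathfrak z_M$ defines an automorphic character of $M(\A)$, and twisting by it multiplies Satake parameters by $q_v^{-\lambda}$. Up to such twists $M$ has countably many cuspidal representations, since the cuspidal $L^2$-space is separable. Choose a countable set of pairs $(M,\sigma)$, stable under $W$, which contains a twist of every cuspidal pair. Let $D\subset\wh T$ be the subgroup generated by the elements of finite order and by all representatives in $\wh T$ of the Satake parameters of these $\sigma$. Let $C\subset\mathfrak t$ be the subgroup generated by those $x$ for which $q_v^{-x}\in D$ for some finite place $v$. Then $D$ and $C$ are countable and $W$-stable.

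No root outside $\Phi_L$ vanishes on $\mathfrak z_L^{\mathrm u}$, and the pointwise stabilizer of $\mathfrak z_L^{\mathrm u}$ in $W$ is $W_L$. So, avoiding countably many proper affine subspaces, we can choose $\nu\in\mathfrak z_L^{\mathrm u}$ such that
\begin{equation}\label{eq:generic}
\alpha(\nu)\notin\alpha(C)\ \text{ for }\alpha\in\Phi_G\setminus\Phi_L,
\qquad w\nu-\nu\notin C\ \text{ for }w\in W\setminus W_L .
\end{equation}

Suppose that $(e_vq_v^{-\nu})$ is automorphic. Then there are a pair $(M,\sigma)$ in our set, representatives $t_v\in\wh T$ of the Satake parameters of $\sigma$, an element $\lambda\in\mathfrak z_M$, and $w_v\in W$, such that
\[
w_v(t_vq_v^{-\lambda})=e_vq_v^{-\nu}
\]
for almost all $v$. In particular $w_v\lambda-\nu\in C$. Conjugating $(M,\sigma,\lambda)$, we may assume that $w_v=1$ at one of these places, so that $\lambda-\nu\in C$.

For $\alpha\in\Phi_M$ we get $\alpha(\nu)=\alpha(\nu-\lambda)\in\alpha(C)$, so $\alpha\in\Phi_L$ by \eqref{eq:generic}. Thus $M\subset L$ and $\nu\in\mathfrak z_M$. Next,
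\[
w_v\nu-\nu=w_v(\nu-\lambda)+(w_v\lambda-\nu)\in C,
\]
so every $w_v$ lies in $W_L$ and fixes $\nu$. Therefore $e_v=w_v(t_vq_v^{-(\lambda-\nu)})$ is conjugate in $\wh L$ to the Satake parameter of the twist of $\sigma$ by $\lambda-\nu$.
\end{proof}

\begin{cor}\label{cor:levi}
Let $f$ be a pseudo-homomorphism from $\Gamma$ to $\wh L$ such that $c_f$ is not automorphic for $L$. Then, for suitable $\nu$, the representation $\Pi(f,\nu)$ satisfies \textup{(T)} and is not nearly automorphic.
\end{cor}

\subsection{Poles of standard $L$-functions}

For a classical group or $\Gt$, let $\std$ be the standard representation of the dual group. We write $L^S(s,\sigma\otimes\chi)$ for the partial standard $L$-function of $\sigma$ twisted by $\chi$, with $S$ sufficiently large.

\begin{prop}\label{prop:poles}
Let $\sigma$ be a cuspidal representation of $H(\A)$ whose Satake parameters have finite order, and $\chi$ a Hecke character of finite order. Then $L^S(s,\sigma\otimes\chi)$ is holomorphic at $s=1$ in each of these cases:
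\begin{enumerate}
\item $H=\Sp_{2m}$ with $m\ge1$, or $H=\SO_{2m}$ with $m\ge2$, and $\chi^2\ne1$;
\item $H=\SO_{2m+1}$ with $m\ge1$, and $\chi^2=1$;
\item $H=\Gt$ and $\chi$ has order $4$.
\end{enumerate}
\end{prop}

All three cases are known, and none requires $\sigma$ to be generic.

\begin{proof}
For (i) we recall the argument of \cite{Ki99}. Regard $\GL_1\times H$ as a maximal Levi subgroup of $\Sp_{2m+2}$ or $\SO_{2m+2}$. As $\chi\ne\chi^{-1}$, the datum $\chi\otimes\sigma$ is not self-conjugate, so the global intertwining operator is holomorphic for $\operatorname{Re}s>0$ \cite[IV.3.12]{MW}. On vectors spherical outside $S$, this operator is
\[
\frac{L^S(s,\sigma\otimes\chi)}{L^S(s+1,\sigma\otimes\chi)}\bigotimes_{v\in S}M_v(s).
\]
No local operator $M_v(s)$ has a zero at $s=1$, as one sees from sections supported on the open cell. The denominator is an absolutely convergent Euler product near $s=1$. So the numerator has no pole there.

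Case (ii) comes from the doubling method: for a cuspidal representation of an odd orthogonal group and $\chi^2=1$, the poles of $L^S(s,\sigma\otimes\chi)$ with $\operatorname{Re}s>\frac12$ lie in $\frac12+\Z$. See \cite{KR} and \cite[Theorem 9.1]{Ya}, and note that $\mathrm O_{2m+1}=\SO_{2m+1}\times\{\pm1\}$.

Case (iii) is due to Segal. By \cite{Se17}, for every cuspidal $\sigma$ there is an \'etale cubic algebra $E$ such that a pole of $L^S(s,\sigma\otimes\chi)$ at $s=1$ forces a pole at $s=\frac12$ of the Eisenstein series on $\Spin_8^E$ induced from $\chi$ on the Heisenberg parabolic subgroup. By \cite{Se18}, that series has such a pole only if $\chi$ has order at most $3$.
\end{proof}

\begin{cor}\label{cor:poles}
Let $c$ be a family for a symplectic or special orthogonal group $H$, with $\std(c)=(V(\Fr_v))$ for a representation $V$ of $\Gamma$. Suppose that $c$ comes from a cuspidal representation $\tau_1\otimes\dots\otimes\tau_k\otimes\sigma$ of a Levi subgroup $\GL_{n_1}\times\dots\times\GL_{n_k}\times H_0$, where $H_0\ne\SO_2$ is a possibly trivial group of the same kind as $H$. Let $\chi$ be a character occurring in $V$, with $\chi^2=1$ if $H$ is odd orthogonal and $\chi^2\ne1$ otherwise. Then $\chi$ or $\chi^{-1}$ is one of the $\tau_i$.
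\end{cor}

\begin{proof}
The Satake parameters have finite order, so the $\tau_i$ are unitary. We have
\[
L^S(s,V\otimes\chi^{-1})=L^S(s,\sigma\otimes\chi^{-1})\prod_iL^S(s,\tau_i\otimes\chi^{-1})L^S(s,\tau_i^\vee\otimes\chi^{-1}),
\]
and the left side has a pole at $s=1$. The first factor on the right has none. This is Proposition \ref{prop:poles} if $H_0$ is non-trivial; otherwise the factor is $1$, or $L^S(s,\chi^{-1})$ in the symplectic case. So one of the other factors has a pole at $s=1$.
\end{proof}

\section{Classical groups}

\subsection{The Converse Theorem in types $A$ and $B$}

We use the descent of Hundley and Sayag \cite[Theorem 9.2.1]{HS}: if $\tau$ is an isobaric sum of distinct unitary $\omega$-symplectic cuspidal representations, of total degree $2m$, then there is a cuspidal representation of $\GSpin_{2m+1}(\A)$ with central character $\omega$ whose standard transfer is $\tau$ at almost all places. (For $m=0,1$ the group is $\GL_1$ or $\GL_2$, and there is nothing to prove.)

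\begin{thm}\label{thm:pos}
Suppose that $G$ has connected centre and simple factors of types $A_N$ and $B_N$. Then $G$ has a Converse Theorem with parities. If there is no factor $B_N$ with $N\ge3$, then $G$ has a Converse Theorem.
\end{thm}

\begin{proof}
The group $\wh G_\der$ is simply connected, so it is a product of groups $\SL_n(\C)$ and $\Sp_{2m}(\C)$. The standard representation of each factor extends to $\wh G$, with the centre acting by scalars. These extensions and the quotient map embed $\wh G$ in
\[
\prod\GL_n(\C)\times\prod\GSp_{2m}(\C)\times\wh G/\wh G_\der,
\]
with image containing the derived group. By Lemma \ref{lem:pull}(ii), it is enough to show that the image of $c(\Pi)$ in each factor is automorphic. For the general linear groups and the torus, this is (T).

Let $c$ be the image in a factor $\GSp_{2m}(\C)$. Let $\tau$ and $\omega$ be the transfers under its standard representation and similitude character. They determine $c$, and after a twist by a power of $|\cdot|$ we may assume that $\omega$ is unitary. Since $\tau\cong\tau^\vee\otimes\omega$, we can write
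\[
\tau=\tau_0\boxplus\tau_1\boxplus(\tau_1^\vee\otimes\omega)\boxplus\dots\boxplus\tau_k\boxplus(\tau_k^\vee\otimes\omega).
\]
Here $\tau_1,\dots,\tau_k$ are cuspidal, and $\tau_0$, of degree $2m_0$, is a sum of distinct cuspidal representations $\pi$ with $\pi\cong\pi^\vee\otimes\omega$. These $\pi$ are unitary, and under (P) they are $\omega$-symplectic. Descent then gives a cuspidal $\sigma$ on $\GSpin_{2m_0+1}$, and $c$ comes from the cuspidal representation $\tau_1\otimes\dots\otimes\tau_k\otimes\sigma$ of a Levi subgroup.

It remains to show that, for $m=2$, (T) already forces the constituents of $\tau_0$ to be $\omega$-symplectic. The central character of $\tau_0$ is $\omega^{m_0}$. Suppose that $m_0=1$. Then $\tau_0$ is not a sum $\xi\boxplus\xi'$, since $\xi^2=\omega=\xi\xi'$ would give $\xi=\xi'$. So it is cuspidal with central character $\omega$, hence $\omega$-symplectic.

Suppose that $m_0=2$. By \cite{Ki03} and \cite{Ra}, the family $\wedge^2\tau\otimes\omega^{-1}$ belongs to an isobaric sum of unitary cuspidal representations. The corresponding representation of $\GSp_4(\C)$ is $\one\oplus\varrho_5$, with $\varrho_5$ of dimension $5$. So (T) for $\varrho_5$ shows that the trivial character is a constituent, and $L^S(s,\tau,\wedge^2\otimes\omega^{-1})$ has a pole at $s=1$. The Rankin--Selberg factors from pairs of distinct constituents of $\tau$ have no pole there. Hence some constituent is $\omega$-symplectic, and its degree is $2$ or $4$. In the first case both it and its complement have central character $\omega$, and the argument for $m_0=1$ applies to the complement.
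\end{proof}

\subsection{Counterexamples from the quaternion group}

Here $\Gamma=Q_8$. If $U(\gamma)$ has eigenvalues $z^{\pm1}$, let $f_3(\gamma)$ be the class in $\SO_3(\C)$ with eigenvalues $z,1,z^{-1}$. The trace of $f_3(\gamma)$ in the irreducible representation of dimension $2k+1$ is
\[
z^k+z^{k-1}+\dots+z^{-k}=\tr\Sym^kU(\gamma)+\tr\Sym^{k-1}U(\gamma),
\]
where $\Sym^{-1}U=0$. So $f_3$ is a pseudo-homomorphism, with $V_{\std}=\one\oplus U$.

Composing $(U,f_3)$ with the tensor product $\SL_2(\C)\times\SO_3(\C)\to\Sp_6(\C)$, we get a pseudo-homomorphism $f_6$ into $\Sp_6(\C)$. Its representation $V_{\std}=U\oplus(U\otimes U)$ is the sum of $U$ and the four characters of $Q_8$.

\begin{prop}\label{prop:Q8}
The family $c_{f_3}$ is not automorphic for $\SL_2$, and the family $c_{f_6}$ is not automorphic for $\SO_7$.
\end{prop}

\begin{proof}
The standard transfer of $c_{f_3}$ has a cuspidal constituent of degree $2$, so $c_{f_3}$ does not come from the torus. If it were cuspidal, it would come from a cuspidal representation $\pi$ of $\GL_2(\A)$, by \cite{LL}. Then $L^S(s,\pi\times\pi^\vee)=\zeta_F^S(s)^2L^S(s,U)$ would have a double pole at $s=1$, which is impossible.

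If $c_{f_6}$ were automorphic, Corollary \ref{cor:poles} would place all four characters of $Q_8$ among the $\tau_i$. A Levi subgroup of $\SO_7$ has at most three general linear factors.
\end{proof}

\section{The exceptional group $\Gt$}

In this section $\Gamma=\Z/4\times\Z/2$. It has three elements of order $2$ and four of order $4$. Its regular representation $R$ is the sum of $\one$, three quadratic characters, and two pairs of mutually inverse characters of order $4$.

\subsection{An abelian pseudo-homomorphism}

Write a maximal torus of $\Gt(\C)$ as $\{(x,y,z):xyz=1\}$. The short roots are $x^{\pm1},y^{\pm1},z^{\pm1}$, and together with $1$ they are the weights of $\std$. The long roots are $(x/y)^{\pm1},(y/z)^{\pm1},(z/x)^{\pm1}$. Put
\[
t=(i,i,-1),\qquad u=t^2=(-1,-1,1).
\]
Let $f(\gamma)$ be the class of $1$, $u$ or $t$, according as $\gamma$ has order $1$, $2$ or $4$.

\begin{thm}\label{thm:G2}
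The map $f$ is a pseudo-homomorphism from $\Gamma$ to $\Gt(\C)$, and $V_{\std}=R-\one$.
\end{thm}

\begin{proof}
As $t$ is conjugate to $t^{-1}$, we have $f(\gamma^k)=f(\gamma)^k$. Both $t$ and $u$ have trace $-1$ in $\std$, which gives $V_{\std}=R-\one$. The representation ring of $\Gt(\C)$ is generated by $\std$ and $\wedge^2\std$, so $\tr\varrho\circ f$ is a virtual character for every $\varrho$. We must show that its multiplicities are non-negative.

Let $\varrho$ be irreducible, of dimension $d$ and with character $\theta$. The two characters of $\Gamma$ which are trivial on all elements of order $2$ have multiplicities $\frac18(d+3\theta(u)\pm4\theta(t))$. The other six have multiplicity $\frac18(d-\theta(u))\ge0$. So it suffices to prove
\begin{equation}\label{eq:ineq}
d+3\theta(u)\ge4|\theta(t)|.
\end{equation}

Let $\mu$ be the sum of the highest weight of $\varrho$ and the half-sum of the positive roots. Let $a,b\ge1$ be its pairings with the coroots of the short and the long simple root. The positive roots form three orthogonal pairs, each with a short and a long root, on whose coroots $\mu$ takes the values
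\[
(a,\ a+2b),\qquad(2a+3b,\ b),\qquad(a+3b,\ a+b).
\]
Putting $P=(a+b)(a+3b)$, we have $d=P\cdot ab(a+2b)(2a+3b)/120$.

Let $g$ be an element of finite order in the torus. Suppose that the set $\Psi$ of positive roots trivial on $g$ consists of orthogonal roots, and let $W_\Psi$ be the group generated by their reflections. Group the terms of the Weyl character formula by cosets of $W_\Psi$. Each $\alpha\in\Psi$ then contributes a factor $\sin n\phi/\sin\phi$, with $n=\langle w\mu,\alpha^\vee\rangle$, of absolute value at most $|n|$. Letting the argument tend to $g$ gives
\[
|\theta(g)|\le\prod_{\alpha>0,\ \alpha\notin\Psi}|1-\alpha(g)|^{-1}\sum_{w\in W_\Psi\backslash W}\ \prod_{\alpha\in\Psi}|\langle w\mu,\alpha^\vee\rangle| .
\]
For $g=u$, the set $\Psi$ is an orthogonal pair and the other four positive roots take the value $-1$. The three cosets correspond to the three orthogonal pairs, so
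\[
|\theta(u)|\le\tfrac1{16}\bigl(a(a+2b)+b(2a+3b)+P\bigr)=\tfrac18P .
\]
For $g=t$, the set $\Psi$ is one long root; four of the other positive roots take values $\pm i$ and one takes the value $-1$. Each positive long root occurs twice in the sum, so
\[
|\theta(t)|\le\tfrac28\bigl((a+2b)+b+(a+b)\bigr)=\tfrac12(a+2b).
\]

If $a+b\ge4$ then $a+2b\le P/4$, and $ab(a+2b)(2a+3b)\ge3\cdot5\cdot9$. Thus
\[
3|\theta(u)|+4|\theta(t)|\le\tfrac78P<\tfrac98P\le d .
\]
If $a+b\le3$ then $\varrho$ is trivial, standard or adjoint, and $(d,\theta(u),\theta(t))$ is $(1,1,1)$, $(7,-1,-1)$ or $(14,-2,2)$. In each of these cases \eqref{eq:ineq} is an equality.
\end{proof}

\subsection{Non-automorphy for $\Gt$, $\PGSp_6$ and $\PGSO_8$}

The adjoint groups of types $\Gt$, $C_3$ and $D_4$ have dual groups
\[
\Gt(\C)\subset\Spin_7(\C)\subset\Spin_8(\C),
\]
and we regard $f$ as a pseudo-homomorphism into each of them. The standard representations give $V_{\std}=R-\one$, $R-\one$ and $R$ respectively. The spin and half-spin representations restrict to $\Gt(\C)$ as $\one\oplus\std$, so they give $R$.

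\begin{prop}\label{prop:G2}
The family $c_f$ is not automorphic for any of $\Gt$, $\PGSp_6$ and $\PGSO_8$.
\end{prop}

\begin{proof}
Suppose that $c_f$ comes from a cuspidal representation $\sigma$ of a Levi subgroup $M$. The non-zero weights of $\std$ occur in opposite pairs. So if $M$ were the torus, every non-trivial quadratic character would have even multiplicity in $V_{\std}$, whereas three of them have multiplicity one. Hence $M$ is not the torus.

Consider $\Gt$. If $M=\Gt$ and $\chi$ is a character of $\Gamma$ of order $4$, then $L^S(s,\sigma\otimes\chi)=L^S(s,V_{\std}\otimes\chi)$ has a pole at $s=1$. This contradicts Proposition \ref{prop:poles}(iii). Otherwise $M\cong\GL_2$. The restriction of $\std$ to $\wh M$ is then the sum of two irreducible representations of dimension $2$ and either three characters or the $3$-dimensional adjoint representation. By Lemma \ref{lem:pull}(i) and \cite{GJ}, each summand takes $c(\sigma)$ to an automorphic family, and the first two give cuspidal families for $\GL_2$. But all cuspidal constituents of $\std(c_f)$ are characters.

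Now consider $\PGSp_6$ and $\PGSO_8$. By Lemma \ref{lem:pull}(i), the image of $c_f$ in $\SO_7(\C)$ or $\SO_8(\C)$ comes from a cuspidal representation of the inverse image $M'$ of $M$ in $\Sp_6$ or $\SO_8$. Apply Corollary \ref{cor:poles} to the two pairs of characters of order $4$. It shows that $M'$ has at least two factors $\GL_1$, so that, up to conjugacy,
\[
M'\subset\GL_1^2\times\Sp_2\qquad\text{or}\qquad M'\subset\GL_1^2\times\SO_4 .
\]
Thus $\wh M_\der$ is a non-trivial connected subgroup of the standard subgroup $\Spin_3(\C)$ or $\Spin_4(\C)$. A spin or half-spin representation restricts to these subgroups as a sum of $2$-dimensional representations. Its restriction to $\wh M$ is therefore a sum of irreducible representations of dimension at most $2$, not all of dimension $1$. By Lemma \ref{lem:pull}(i) again, the corresponding transfer of $c_f$ has a cuspidal constituent of degree $2$. But that transfer is $R$, a sum of characters.
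\end{proof}

\begin{rmk}
Theorem \ref{thm:G2} also has a local consequence. If $k$ is a $p$-adic field then $\Gamma$ is a quotient of $k^\times$, so the $V_\varrho$ are representations of $W_k$. They give twisted $\gamma$-factors for all $\varrho$, compatibly with sums, tensor products and exterior powers. These do not belong to any parameter for $\Gt(k)$, since $R-\one$ does not factor through $\Gt(\C)$ \cite{Ch}. So existence fails locally for $\Gt$, although uniqueness holds \cite{Ma,AS}.
\end{rmk}

\section{The classification}\label{sec:class}

The fundamental group $\pi_1(\wh G_\der)$ is the torsion subgroup of the quotient of $X_*(\wh T)$ by the coroot lattice. Its order is the number of components of the centre of $G$. For a standard Levi subgroup $L$, the coroot lattice of $\wh L$ is a direct summand of that of $\wh G$, so
\begin{equation}\label{eq:pi1}
\pi_1(\wh L_\der)\hookrightarrow\pi_1(\wh G_\der).
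\end{equation}
In particular, if $\pi_1(\wh G_\der)$ has odd order and $\wh L$ has type $\Gt$, $B_3$, $C_3$ or $D_4$, then $\wh L_\der$ is simply connected.

\begin{prop}\label{prop:fail}
\begin{enumerate}
\item If some standard Levi subgroup has $\wh L_\der\cong\Gt(\C)$, $\Spin_7(\C)$ or $\Spin_8(\C)$, then there is a representation $\Pi$ as in Theorem \ref{thm:exc}.
\item If some standard Levi subgroup has $\wh L_\der\cong\Sp_6(\C)$, then $G$ has no Converse Theorem.
\item If $\pi_1(\wh G_\der)$ has even order, then $G$ has no Converse Theorem.
\end{enumerate}
\end{prop}

\begin{proof}
(i) Regard the map $f$ of Theorem \ref{thm:G2} as a pseudo-homomorphism into $\wh L$. By Proposition \ref{prop:G2} and Lemma \ref{lem:pull}(ii), applied to $\wh L_\der\subset\wh L$, the family $c_f$ is not automorphic for $L$. Corollary \ref{cor:levi} gives $\Pi=\Pi(f,\nu)$, which satisfies (T) and is not nearly automorphic. As $\Gamma$ is abelian, each $\Sigma_\varrho$ in \eqref{eq:Sigma} is a sum of unitary Hecke characters $\xi_i$.

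We check (P). Let $\varrho$ preserve a non-degenerate form up to a character $\mu$, and put $z_0=\frac12d\mu(\nu)$. Then $\omega=\Pi_\mu$ is $|\cdot|^{2z_0}$. A character is never $\omega$-symplectic, so there is nothing to prove if the form is symmetric. Suppose that it is alternating. The $\xi_i$ with $\xi_i^2=\omega$ all come from the eigenspace $\varrho[z_0]$, on which the form is non-degenerate and invariant under $\Gt(\C)$. Every irreducible representation of $\Gt(\C)$ is orthogonal, so each has even multiplicity in $\varrho[z_0]$. Hence these $\xi_i$ have even multiplicity.

Finally, let $v_0$ be a finite place unramified in $K$, and $\eta$ a Hecke character ramified at $v_0$. By Proposition \ref{prop:Pi},
\[
L(s,\Pi\times(\tau\otimes\eta),\varrho)=\prod_iL(s,\tau\otimes\eta\xi_i),
\]
and likewise for $\epsilon$-factors and duals. If $\tau$ is cuspidal and unramified at $v_0$, then each $\tau\otimes\eta\xi_i$ is cuspidal and ramified at $v_0$, so its $L$-function is nice.

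(ii) Use Lemma \ref{lem:pull}(ii) and Corollary \ref{cor:levi} in the same way, with $f_6$ and Proposition \ref{prop:Q8}.

(iii) Let $z$ be an element of order $2$ in the kernel of the simply connected cover of $\wh G_\der$. Then $z=\prod_{\alpha\in J}\alpha^\vee(-1)$ for a non-empty set $J$ of simple roots of $\wh G$. Since $z$ is central, $\sum_{\alpha\in J}\langle\beta,\alpha^\vee\rangle$ is even for every root $\beta$.

We claim that the roots in $J$ are pairwise orthogonal. If not, some connected component of $J$ has at least two end nodes. Each end node $\beta$ has exactly one neighbour $\alpha$ in $J$, so $\langle\beta,\alpha^\vee\rangle=-2$. But an irreducible Cartan matrix has at most one entry $-2$.

Let $\wh L$ be the standard Levi subgroup with simple roots $J$. The root homomorphisms $\SL_2(\C)\to\wh L$, for $\alpha\in J$, commute, and their product kills $-1$. It gives a map $j:\SO_3(\C)\cong\PGL_2(\C)\to\wh L$. If $r$ is the projection of $\wh L$ onto one factor of its adjoint group $\PGL_2(\C)^J$, then $r\circ j$ is the identity. By Lemma \ref{lem:pull}(i) and Proposition \ref{prop:Q8}, the family of $j\circ f_3$ is not automorphic for $L$. Now apply Corollary \ref{cor:levi}.
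\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exc}]
If $G$ has an exceptional factor, then $\wh G$ has a standard Levi subgroup of type $\Gt$, $F_4$ or $E_6$, whose derived group has fundamental group of order $1$ or $3$. This contains a standard Levi subgroup of type $\Gt$, $B_3$ or $D_4$. In the other cases $\wh G_\der$ is simply connected, and $\wh G$ has a standard Levi subgroup of type $B_3$ or $D_4$. Each time its derived group is simply connected, by \eqref{eq:pi1}, and Proposition \ref{prop:fail}(i) applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:any}]
Suppose that $G$ has a Converse Theorem. By Proposition \ref{prop:fail}(iii), $\pi_1(\wh G_\der)$ has odd order. By \eqref{eq:pi1} and the other two parts of that proposition, the Dynkin diagram of $\wh G$ has no subdiagram of type $\Gt$, $B_3$, $C_3$ or $D_4$. The connected diagrams with this property are $A_N$ and $B_2$.
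\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Both conditions are sufficient, by Theorem \ref{thm:pos}. The condition in (i) is necessary by Theorem \ref{thm:any}, and the condition in (ii) is necessary by Theorem \ref{thm:exc}.
\end{proof}

\end{document}
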